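\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{thr}{Theorem}
\newtheorem{prp}[thr]{Proposition}
\newtheorem{lm}[thr]{Lemma}
\newtheorem{crl}[thr]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cn}{\mathbb{C}^n}
\newcommand{\Sd}{$\mathcal{S}$-domain}
\newcommand{\PSH}{\mathcal{PSH}}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}

\title[Regularization of plurisubharmonic functions]{Regularization of plurisubharmonic functions on domains with continuous or real-analytic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that plurisubharmonic functions can be regularized near every point at which the boundary of the domain is a continuous graph. Neither a semicontinuous graph nor a Lipschitz manifold is enough. We also give a condition under which the regularization is global. It holds for all bounded domains with real-analytic boundary in $\C^2$ and $\C^3$.
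\end{abstract}

\maketitle

\section{Introduction}

Following Pli\'s \cite{p}, we call an open set $D\subset\cn$ an \emph{\Sd} if every plurisubharmonic function on $D$ is the limit of a decreasing sequence of smooth plurisubharmonic functions on $D$. We do not require $D$ to be connected. Pseudoconvex domains \cite{f-n}, Reinhardt domains and tube domains \cite{f-w} have this property, but Forn\ae ss \cite{f} found a smoothly bounded domain in $\C^2$ without it. Pli\'s proved that each boundary point of a Lipschitz domain $D$ has a neighbourhood $U$ for which $D\cap U$ is an \Sd, and he asked for the optimal assumption on the boundary.

Write points of $\cn$ as $(a,x)\in(\C^{n-1}\times\R)\times\R$. We say that $D$ has \emph{continuous boundary near} $P\in\partial D$ if, in some holomorphic coordinates, $P$ has a neighbourhood $V=B\times I$, with $B$ a ball and $I$ an interval, such that
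$$D\cap V=\{(a,x)\in V:x<F(a)\}$$
for a continuous function $F:B\to I$.

\begin{thr}\label{local}
Let $D$ have continuous boundary near $P$, and let $V$ be as above. Then $D\cap U$ is an \Sd{} for every pseudoconvex open set $U\subset V$.
\end{thr}

So no modulus of continuity is needed, and every small ball can serve as $U$. Taking $F$ Lipschitz and $U$ a small cylinder gives the theorem of \cite{p}. Continuous boundaries were considered by Avelin, Hed and Persson \cite{a-h-p} in the different problem of uniform approximation of functions that are continuous on $\bar D$. Our functions may be discontinuous and may grow arbitrarily fast at the boundary.

Both the continuity and the graph condition are essential.

\begin{prp}\label{sharp}
For $n\ge2$ there are domains $D_1,D_2\subset\cn$ with $0\in\partial D_i$ such that $D_i\cap U$ is not an \Sd{} for any neighbourhood $U$ of $0$, and:

\noindent i) $D_1=\{x<F(a)\}$, where $F$ is bounded, lower semicontinuous, and continuous at $0$;

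\noindent ii) $D_2$ is the image of a half-space under a bi-Lipschitz homeomorphism of $\cn$ which fixes $0$, is differentiable at $0$, and is a $C^\infty$ diffeomorphism of $\cn\setminus\{0\}$. In particular $D_2=\operatorname{int}\bar D_2$.
\end{prp}

Next we ask when $U$ can be dispensed with. Put $\Lv f(z;h)=\sum f_{j\bar k}(z)h_j\bar h_k$. A compact set $Y\subset\cn$ has \emph{property (P)}, or is B-regular \cite{s}, if for every $M>0$ there is a smooth function $\lambda$ on a neighbourhood of $Y$ with $0\le\lambda\le1$ and $\Lv\lambda(z;h)\ge M|h|^2$ there. Let $N(D)$ be the set of points near which $\partial D$ is of class $C^2$ and at which the Levi form has a negative eigenvalue.

\begin{thr}\label{global}
Let $D\subset\cn$ be a bounded domain with Lipschitz boundary. If $\partial D\setminus N(D)$ has property (P), then $D$ is an \Sd.
\end{thr}

\begin{crl}\label{analytic}
A bounded domain $D\subset\cn$, pseudoconvex or not, is an \Sd{} in each of the following cases:

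\noindent i) $n\in\{2,3\}$ and $\partial D$ is a real-analytic hypersurface;

\noindent ii) $n=2$ and $\partial D$ is smooth and of finite type.
\end{crl}

The case of real-analytic boundary was left open in \cite{f}. We do not settle it for $n\ge4$. The last section answers the questions of \cite{p}.

\section{Proof of the local theorem}

For an open set $\Omega$, a compact set $K\subset\Omega$ and $\phi\in C(K)$, put
$$Q_K\phi=\sup\{v\in\PSH(\Omega)\cap C(\Omega):v\le\phi\text{ on }K\}.$$
The first lemma shows that the approximating functions have to be compared with $u$ only on compact sets. This removes all difficulties caused by the growth of $u$.

\begin{lm}\label{crit}
Suppose that $u\le Q_K\phi$ on $K$ whenever $u\in\PSH(\Omega)$ is bounded from below, $K\subset\Omega$ is compact, $\phi\in C(K)$ and $u<\phi$ on $K$. Then $\Omega$ is an \Sd.
\end{lm}

\begin{proof}
Replacing $u$ by $\max\{u,\min_K\phi-1\}$, we see that the hypothesis holds for all $u\in\PSH(\Omega)$. Fix such a $u$. Take compact sets $K_j\subset\operatorname{int}K_{j+1}$ exhausting $\Omega$, and continuous functions $\phi_j>u$ decreasing to $u$.

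For some $\varepsilon>0$ we have $u<\phi_j-\varepsilon$ on $K_j$. Apply the hypothesis to $\phi_j-\varepsilon$ and add $\varepsilon$. For each $z\in K_j$ this gives a continuous plurisubharmonic $v$ with $v\le\phi_j$ on $K_j$ and $v(z)>u(z)$. The last inequality persists near $z$. A finite maximum therefore gives $v_j\in\PSH(\Omega)\cap C(\Omega)$ with
$$u<v_j\le\phi_j\quad\text{on }K_j.$$
Put $w_k=\sup_{j\ge k}v_j$. For $m\ge k$, Dini's argument gives $v_j\le\phi_j<v_m$ on $K_m$ for all large $j$. So the supremum is locally a finite maximum, and $w_k$ is continuous and plurisubharmonic. Since $w_k>u$ on $\Omega$ and $w_k\le\phi_k$ on $K_k$, the sequence $w_k$ decreases to $u$.

By Richberg's theorem \cite{ri}, a continuous strictly plurisubharmonic function can be approximated from above by smooth ones, within any positive continuous error. Hence there are smooth plurisubharmonic functions $u_k$ with
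$$w_k+\frac{1+|z|^2}{k+1}\le u_k\le w_k+\frac{1+|z|^2}{k}.$$
They decrease to $u$.
\end{proof}

A segment in the plane is not thin at its endpoint \cite[Section 3.8]{ra}. Thus, for $u$ plurisubharmonic near $z$ and any $e\in\cn$,
\begin{equation}\label{thin}
\limsup_{t\to0^+}u(z+te)=u(z).
\end{equation}
We combine this with gluing to an exhaustion function, as in \cite{f-n}. For earlier uses of holomorphic deformations in approximating functions bounded from above, see \cite{w,d}.

\begin{prp}\label{field}
Let $D,U\subset\cn$ be open, with $U$ pseudoconvex, and let $\xi:U\to\cn$ be holomorphic. Suppose that for every compact $L\subset\bar D\cap U$ there is $t_0>0$ such that $z+t\xi(z)\in D$ for $z\in L$ and $0<t\le t_0$. Then $\Omega=D\cap U$ is an \Sd.
\end{prp}

\begin{proof}
Let $u,K,\phi$ be as in Lemma \ref{crit}, and let $z_0\in K$ and $c<u(z_0)$. Choose a continuous plurisubharmonic exhaustion function $\psi$ of $U$ with $\psi\le-1$ on $K$. The set $L=\bar D\cap\{\psi\le1\}$ is compact.

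For all small $t>0$, the map $z\mapsto z+t\xi(z)$ sends $L$ to a compact subset of $\Omega$. By upper semicontinuity, $u(z+t\xi(z))<\phi(z)$ on $K$ for all small $t$. By \eqref{thin} we can fix such a $t$ with $u(z_0+t\xi(z_0))>c$.

Let $u_\delta$ be the standard regularizations of $u$ by convolution. For small $\delta$, the function $v_0(z)=u_\delta(z+t\xi(z))$ is smooth and plurisubharmonic near $L$. It satisfies $v_0(z_0)>c$ and, by Dini's argument, $v_0<\phi$ on $K$. Take $A>0$ with $A>\max_Lv_0$ and $-A\le\min_K\phi$, and put
$$v=\begin{cases}\max\{v_0,A\psi\}&\text{on }\Omega\cap\{\psi\le1\},\\ A\psi&\text{on }\Omega\cap\{\psi>1\}.\end{cases}$$
Then $v$ is continuous and plurisubharmonic on $\Omega$, $v\le\phi$ on $K$, and $v(z_0)>c$. Hence $Q_K\phi(z_0)\ge u(z_0)$, and Lemma \ref{crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Since $F$ is continuous, $\bar D\cap V\subset\{x\le F(a)\}$. So Proposition \ref{field} applies with the constant field $\xi=(0,-1)$.
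\end{proof}

\section{Proof of the global theorem}

In general no holomorphic vector field points into $D$ along $\partial D\setminus N(D)$. We use instead a family of balls of inward vectors that is swept out by local holomorphic sections. Such a family is an analytic multifunction; compare the families of discs in \cite{b-r}.

\begin{lm}\label{balls}
Let $Y$ be a compact set with property (P), let $\nu:\cn\to\cn$ be smooth with compact support, and let $\delta>0$. There are a bounded open set $W\supset Y$ and a smooth function $r$ near $\bar W$, with $\delta/2\le r\le\delta$, that have the following property. If $z_0\in W$ and $|w_0-\nu(z_0)|=r(z_0)$, then there is a holomorphic map $g$ with $g(z_0)=w_0$ and $|g-\nu|\le r$ near $z_0$.
\end{lm}

\begin{proof}
For a unit vector $\eta$ put $\nu_\eta=\re\langle\nu,\eta\rangle$. Choose $C$ such that $|d\nu(h)|\le C|h|$ and $|\Lv\nu_\eta(\cdot\,;h)|\le C|h|^2$ everywhere, for all $\eta$. Take $\lambda$ from property (P) with $\delta M/48>C+8C^2/\delta$. Let $W$ be a neighbourhood of $Y$ that is relatively compact in the domain of $\lambda$, and put $r=\delta(2-\lambda)^{-1/3}$. Differentiating $\lambda=2-\delta^3r^{-3}$ gives
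\begin{equation}\label{levi}
\Lv r(\cdot\,;h)-\frac{4|\partial r(h)|^2}{r}=\frac{r^4}{3\delta^3}\Lv\lambda(\cdot\,;h)\ge\frac{\delta M}{48}|h|^2 .
\end{equation}

Write $r_0=r(z_0)$, $w_0=\nu(z_0)+r_0\eta$ and $f=r+\nu_\eta$. Let $p$ be the holomorphic quadratic polynomial with $p(0)=0$ and
$$f(z_0+h)=f(z_0)+\re p(h)+\Lv f(z_0;h)+o(|h|^2).$$
Define $g(z_0+h)=w_0+p(h)\eta$. At $z=z_0+h$ we have $g(z)-\nu(z)=r_0\eta+q$, where $q=p(h)\eta-\nu(z)+\nu(z_0)$. With all derivatives taken at $z_0$,
\begin{align*}
\re\langle q,\eta\rangle&=r(z)-r_0-\Lv f(z_0;h)+o(|h|^2),\\
|q|&\le2|\partial r(h)|+2C|h|+O(|h|^2).
\end{align*}
Since $|r_0\eta+q|\le r_0+\re\langle q,\eta\rangle+|q|^2/(2r_0)$, we obtain
$$|g(z)-\nu(z)|-r(z)\le-\Lv r(z_0;h)+\frac{4|\partial r(h)|^2}{r_0}+\Big(C+\frac{8C^2}{\delta}\Big)|h|^2+o(|h|^2).$$
By \eqref{levi}, this is negative for small $h\ne0$.
\end{proof}

For $u\in\PSH(D)$ and $\zeta\in\bar D$, put $u^*(\zeta)=\limsup_{D\ni z\to\zeta}u(z)$, so that $u^*=u$ in $D$. The next lemma replaces \eqref{thin} at points of $N(D)$.

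\begin{lm}\label{concave}
Let $u\in\PSH(D)$ be bounded from below and let $\zeta\in N(D)$. Let $B\subset\cn$ be a closed ball with $\zeta+tB\subset D$ for all small $t>0$. Then
$$\limsup_{t\to0^+}\max_{\zeta+tB}u=u^*(\zeta)<\infty.$$
\end{lm}

\begin{proof}
Assume $\zeta=0$. Denote the left side by $m_0$ and put $m=u^*(0)$, so that $m_0\le m$. Let $D=\{\rho<0\}$ near $0$, where $\rho$ is a $C^2$ defining function. Let $e$ be the centre of $B$, and let $B'$ be the concentric closed ball of half the radius. Since $d\rho_0\le0$ on $B$, we have $d\rho_0<0$ on $B'$.

Choose $\xi$ with $\partial\rho_0(\xi)=0$ and $\Lv\rho(0;\xi)=-1$. For a suitable vector $\eta$, the curve $\gamma(\tau)=\tau\xi+\tau^2\eta$ satisfies $\rho(\gamma(\tau))=-|\tau|^2+o(|\tau|^2)$. Fix $a>0$ so small that, for $f(\tau)=\gamma(\tau)+a\tau^2e$, the real Hessian of $\rho\circ f$ at $0$ is negative definite. For $p$ near $0$ put
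$$f_p(\tau)=p+f(\tau)-\frac{\partial\rho_p(\xi)}{\partial\rho_p(e)}\,\tau e .$$
The gradient of $\rho\circ f_p$ vanishes at $\tau=0$, and its Hessian is continuous in $(p,\tau)$. So there is $c>0$ such that $\rho(f_p(\tau))\le\rho(p)-c|\tau|^2$ for small $p$ and $\tau$. Apply the mean value inequality to $u\circ f_p$ with $p\in D$, and let $p\to0$. For all small $s>0$ the circle $f(\{|\tau|=s\})$ is a compact subset of $D$, and Fatou's lemma gives
\begin{equation}\label{mean}
m\le\frac1{2\pi}\int_0^{2\pi}u(f(se^{i\theta}))\,d\theta .
\end{equation}
In particular $m<\infty$.

Let $\varepsilon>0$. There is $s_1>0$ such that, for all small $t>0$, $w\in B'$ and $|\tau|\le s_1$, the point $\gamma(\tau)+tw$ lies in $D$ and $u(\gamma(\tau)+tw)\le m+\varepsilon$. There is also $\kappa>0$ such that this point lies in $tB$ when $|\tau|\le\kappa t$. In that case $u(\gamma(\tau)+tw)\le m_0+\varepsilon$, provided $t$ is small. Take $t=as^2$. For small $s$ and $|\tau|=s$, the three circles theorem gives
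$$u(\gamma(\tau)+as^2w)\le m+\varepsilon-\beta_s(m-m_0),\qquad\beta_s=\frac{\log(s_1/s)}{\log(s_1/(\kappa as^2))}.$$
This bounds the integrand in \eqref{mean} whenever $e^{2i\theta}e\in B'$. These $\theta$ form a set of normalized measure $\alpha>0$, independent of $s$ and $\varepsilon$. For the other $\theta$, the integrand is at most $m+\varepsilon$ when $s$ is small. Since $\beta_s\to1/2$ as $s\to0$, we get $\alpha(m-m_0)\le2\varepsilon$. Hence $m=m_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Let $u,K,\phi$ be as in Lemma \ref{crit}, and put $Y=\partial D\setminus N(D)$.

\smallskip
\emph{Step 1: inward vectors.} As the boundary is Lipschitz, there are finitely many open sets $V_i$ covering $\bar D$, vectors $e_i$, and numbers $\delta,t_0>0$ such that $z+t(e_i+w')\in D$ for $z\in\bar D\cap V_i$, $|w'|\le2\delta$ and $0<t\le t_0$. Take $\chi_i\in C_0^\infty(V_i)$ with $\chi_i\ge0$ and $\sum\chi_i=1$ on $\bar D$, and put $\nu=\sum\chi_ie_i$. Starting from $z\in\bar D$, perform the translations by $t\chi_i(z)(e_i+w')$ one after another. After decreasing $t_0$, this shows that
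\begin{equation}\label{inward}
z+tw\in D\quad\text{for }z\in\bar D,\ |w-\nu(z)|\le2\delta,\ 0<t\le t_0 .
\end{equation}
Let $W$ and $r$ be given by Lemma \ref{balls}. Choose an open set $W'$ with $Y\subset W'\Subset W$ and $W'\cap K=\emptyset$. The compact set $X=\bar D\setminus W'$ contains $K$ and lies in $D\cup N(D)$. By Lemma \ref{concave}, $u^*$ is finite on $X$.

\smallskip
\emph{Step 2: local approximation.} We claim that each $z_0\in X$ has a bounded open neighbourhood $G$ with $\partial G\cap\bar D\subset X$, and functions $v_t\in C(\bar D\cap\bar G)\cap\PSH(D\cap G)$, $0<t\le t_0$, such that:

\noindent a) $\limsup_{t\to0^+}v_t(z_0)=u^*(z_0)$;

\noindent b) each $v_t(z)$ is a value of $u$ at a point whose distance from $z$ is $O(t)$, uniformly in $z$.

If $z_0\in W$, take $G=W$ and
$$v_t(z)=\max\{u(z+tw):|w-\nu(z)|\le r(z)\}.$$
This is well defined by \eqref{inward}. The maximum of $u$ over a closed ball in $D$ is a convex, hence continuous, function of the logarithm of the radius. By inclusions between balls, it is jointly continuous in the centre and the radius. Thus $v_t$ is continuous. At a point $z_1\in D\cap W$, the maximum is attained at some $w_1$ with $|w_1-\nu(z_1)|=r(z_1)$. Lemma \ref{balls} gives a holomorphic map $g$ such that $u(z+tg(z))\le v_t(z)$ near $z_1$, with equality at $z_1$. So $v_t$ satisfies the mean value inequality on small circles centred at $z_1$ in every complex line. Hence it is plurisubharmonic.

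If $z_0\notin W$, let $G$ be a ball centred at $z_0$, so small that $\bar G\cap W'=\emptyset$ and $|\nu-\nu(z_0)|\le\delta$ on $\bar G$. Put
$$v_t(z)=\max\{u(z+tw):|w-\nu(z_0)|\le\delta\}.$$
This function is continuous and plurisubharmonic for the same reasons, now with constant maps $g$.

In both cases b) is clear. Property a) follows from \eqref{thin} if $z_0\in D$, and from Lemma \ref{concave} if $z_0\in N(D)$.

\smallskip
\emph{Step 3: Perron's argument.} Let $\mathcal F$ be the family of all $f\in C(\bar D)\cap\PSH(D)$ with $f\le\phi$ on $K$. The function $\Theta=\sup\mathcal F:\bar D\to(-\infty,+\infty]$ is lower semicontinuous. Choose $\varepsilon>0$ with $u+\varepsilon|z|^2<\phi$ on $K$, and put
$$c=\max_X\big(u^*+\varepsilon|z|^2-\Theta\big).$$
It suffices to show that $c\le0$. Indeed, then $u\le\Theta\le Q_K\phi$ on $K$, and Lemma \ref{crit} applies.

Suppose that $c>0$, and let the maximum be attained at $z_0$. Take $G$ and $v_t$ from Step 2. Choose $0<\kappa<\min\{c,\varepsilon\operatorname{dist}(z_0,\partial G)^2\}$, and consider the affine function
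$$\ell(z)=\varepsilon|z|^2-\varepsilon|z-z_0|^2-c+\kappa .$$
Then $u+\ell<\phi$ on $K$, and $u^*+\ell<\Theta$ on $\partial G\cap\bar D$. The family $\mathcal F$ is closed under finite maxima. So by compactness there is $f\in\mathcal F$ with $u^*+\ell<f$ on $\partial G\cap\bar D$. By b) and the upper semicontinuity of $u^*$, for all small $t$ we have
$$v_t+\ell<f\ \text{ on }\partial G\cap\bar D,\qquad v_t+\ell<\phi\ \text{ on }K\cap\bar G .$$
Hence the function equal to $\max\{v_t+\ell,f\}$ on $\bar D\cap G$ and to $f$ on $\bar D\setminus G$ belongs to $\mathcal F$. Now a) gives
$$\Theta(z_0)\ge u^*(z_0)+\ell(z_0)=\Theta(z_0)+\kappa.$$
This is impossible, since $\Theta(z_0)$ is finite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{analytic}]
Call a set \emph{small} if it is contained in a countable union of compact sets with property (P). By a theorem of Sibony \cite[Proposition 1.9]{s}, a small compact set has property (P).

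Let $S$ be a real submanifold with local defining functions $r_1,\dots,r_m$, and denote its complex tangent spaces by $T^c_pS$. Suppose that for every $p\in S$ there is a function $r$ near $p$, vanishing on $S$, such that $\Lv r(p;\cdot)$ is positive definite on $T^c_pS$. Then $S$ is small. Indeed, $\psi=r+A\sum r_j^2$ is strictly plurisubharmonic near $p$ for large $A$, and we can take $\lambda=\frac12+A'\psi$ on a thin neighbourhood of a compact piece of $S$.

In particular, totally real submanifolds and the strictly pseudoconvex part of $\partial D$ are small. By Theorem \ref{global}, it remains to show that the set $\Sigma$ of points where the Levi form is degenerate is small.

\smallskip
i) On each component of $\partial D$, the Levi form is definite at a point farthest from the origin. So $\Sigma$ is a real-analytic set of dimension at most $2n-2\le4$. A real-analytic set is a countable union of connected real-analytic submanifolds. It therefore suffices to show, by induction on $d\le4$, that every such submanifold $S\subset\partial D$ of dimension $d$ is small. We use the theorem of Diederich and Forn\ae ss \cite{d-f} that a compact real-analytic set in $\cn$ contains no germ of a complex curve.

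By induction, we may work locally and discard proper analytic subsets of $S$. So we may assume that $k=\dim_\C T^c_pS$ is constant. If $k=0$, then $S$ is totally real. If $k=2$, then $S$ is a complex surface, which is impossible. If $k=1$, let $Z$ be a local real-analytic $(1,0)$ vector field spanning the complex tangent bundle of $S$. The analytic set where $[Z,\bar Z]\in\operatorname{span}(Z,\bar Z)$ has no interior point, since otherwise the Frobenius theorem would give a complex curve in $S$. We discard this set. At each remaining point $p$ we have $\Lv r_j(p;Z)\ne0$ for some $j$, and we can take $r=\pm r_j$.

\smallskip
ii) Let $X_1,X_2,T$ be a local real frame on $\partial D$, with $X_1,X_2$ spanning the complex tangent bundle. Write $[X_1,X_2]=\ell T$ modulo $X_1,X_2$, so that locally $\Sigma=\{\ell=0\}$. Finite type means that at each point some iterated commutator of $X_1,X_2$ has nonzero $T$-component. By induction, these components are combinations, with smooth coefficients, of the functions $X_{i_1}\cdots X_{i_k}\ell$, $k\ge0$. So at each $p\in\Sigma$ one of these functions is nonzero.

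Choosing one with $k$ minimal, we see that $p$ lies in $\{h=0,\ X_{i_1}h\ne0\}$, where $h=X_{i_2}\cdots X_{i_k}\ell$. This set is a surface in $\partial D$ whose tangent planes differ from the complex tangent lines of $\partial D$. Hence it is totally real. Countably many such surfaces cover $\Sigma$.
\end{proof}

\section{Examples}

Here we prove Proposition \ref{sharp}. As in \cite[Lecture 14]{f-s} and \cite{p}, the obstruction comes from a thin sequence of analytic discs. Put $x_k=2^{-k}$ and
$$\sigma(\zeta)=1+c\sum_{k\ge1}2^{-k}\log\frac{|\zeta^2-x_k^2|}{100},\qquad\zeta\in\C,$$
where $c>0$ is chosen so that $\sigma(0)=\frac12$. This function is subharmonic, $\sigma(\pm x_k)=-\infty$, and $\sigma\le1$ for $|\zeta|\le9$. We write points of $\cn$ as $(z,w)\in\C^{n-1}\times\C$, with $w=x+iy$. The ball in $\cn$ with centre $0$ and radius $R$ is denoted by $B_R$.

\begin{proof}[Proof of Proposition \ref{sharp} i)]
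Put $E=\{z:|z|\le1,\ \sigma(z_1)\ge0\}$, $S=E\times[-1,0]$ and $\Omega=\{x<0\}\setminus S$. On $\Omega$ define
$$u=\begin{cases}\max\{4|z|^2-2,\ 0,\ \sigma(z_1)+x\}&\text{if }|z|<2\text{ and }y>0,\\ \max\{4|z|^2-2,\ 0\}&\text{otherwise.}\end{cases}$$
At a point of $\Omega$ with $y=0$ we have $|z|>1$, or $\sigma(z_1)<0$, or $x<-1$. So the two formulas agree near the set where we switch between them, and $u$ is plurisubharmonic. Let $\Gamma$ be the circle with centre $w_0=-\frac14+\frac i{16}$ and radius $\frac18$. On $\Gamma$ we have $u(0,w)=\frac12+x>0$ if $y>0$, and $u(0,w)=0$ if $y<0$. Hence the mean of $u(0,\cdot)$ over $\Gamma$ is less than $u(0,w_0)=\frac14$.

Let $G$ be an open set with $\Omega\cap B_3\subset G\subset\Omega$, and let $v$ be continuous and plurisubharmonic on $G$. Let $M$ be the maximum of $v$ on the compact set $\{|z|=2\}\times\Gamma$. By the maximum principle, $v(z,w)\le M$ for $|z|\le2$ and $w\in\Gamma\setminus\R$. The point $z^k=(x_k,0,\dots,0)$ is not in $E$, so $v(z^k,w_0)$ is at most the mean of $v(z^k,\cdot)$ over $\Gamma$. By Fatou's lemma, the same holds with $0$ in place of $z^k$. This inequality passes to decreasing limits and fails for $u$. Thus $G$ is not an \Sd.

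Now let $p_j=(0,i2^{-j})$, $r_j=4^{-j}/12$ and
$$D_1=\{x<0\}\setminus\bigcup_{j\ge1}(p_j+r_jS).$$
Then $D_1=\{x<F(z,y)\}$, where $F=-r_j$ on $r_jE\times\{2^{-j}\}$ and $F=0$ elsewhere. This $F$ has the required properties. The balls $p_j+r_jB_3$ are disjoint, and every neighbourhood $U$ of $0$ contains one of them. After rescaling, $D_1\cap U$ is a set $G$ as above.
\end{proof}

The second example uses two ideas of Forn\ae ss \cite{f}: a rotating half-plane, and an unbounded auxiliary function. We arrange the construction so that it becomes a compactly supported deformation of a half-space.

\begin{proof}[Proof of Proposition \ref{sharp} ii)]
Let $h_0\ge0$ be a smooth even function on $\R$ with $|h_0'|\le\frac12$, whose zero set is $\{0,\pm x_1,\pm x_2,\dots\}$. The set
$$T=\{w:0<|w|\le9,\ y\le-h_0(x),\ \sigma(w)\ge0\}$$
is closed in $\C\setminus\{0\}$ and lies in $\{y<0\}$. For $s>0$ put
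$$\omega_s(w)=\max\{-y,0\}\cdot\max\{|w|^{-2}-s^{-2},0\}.$$
This function is continuous and subharmonic on $\C\setminus\{0\}$, because on $\{y<0\}$ it is the positive part of $\operatorname{Im}(1/w+w/s^2)$. It is positive exactly on the lower half of the disc $\{|w|<s\}$. So for sufficiently large constants $A_m$, the locally finite sum $\tau=-1+\sum_{m\ge0}A_m\omega_{2^{5-m}}$ satisfies $\tau\ge1$ on $T$. Also $\tau=-1$ for $y\ge0$, $w\neq0$.

The open set $O=\{w\ne0:\sigma(w)<0,\ \tau(w)<0\}$ contains the points $\pm x_k$. Put $h=-h_0+\sum h_k$, where the $h_k\ge0$ are smooth even functions with $h_k(x_k)>0$, supported in disjoint small neighbourhoods of $\pm x_k$. We take these functions and their supports so small that $h$ is smooth, $|h'|\le1$, and $w\in O$ whenever $x\in\operatorname{supp}h_k$ and $|y|\le h_0(x)+h_k(x)$. The domain $\Pi=\{y>-h(x)\}\subset\C$ has the following properties:

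\noindent a) $0\notin\Pi$, and $x_ke^{i\theta}\in\Pi$ for $0\le\theta\le\pi$;

\noindent b) $\tau<0$ on $\Pi$;

\noindent c) $\sigma\le\max\{\tau,0\}$ on $(-\Pi)\cap\{|w|\le9\}$.

\noindent For a), note that $h(0)=0$ and
$$x_k\sin\theta+h(x_k\cos\theta)\ge h(x_k)+x_k(\sin\theta+|\cos\theta|-1)>0.$$
Properties b) and c) follow from the inclusions $\Pi\subset\{y>0\}\cup O$ and $-\Pi\subset\{y<-h_0(x)\}\cup O$.

Choose smooth functions $\theta:[0,\infty)\to[0,\pi]$ and $b:[0,\infty)\to[0,1]$ as follows. The function $\theta$ is supported in $(2,4)$ and equals $\pi$ near $3$. The function $b$ vanishes on $[1,5]$ and equals $1$ near $0$ and near $6$. Put
$$\Omega=\{(z,w):e^{i\theta(|z|)}w+ib(|z|)\in\Pi\}.$$
By a), $w\ne0$ on $\Omega\cap\{1\le|z|\le5\}$. By b) and c), the formulas
$$u_0=\begin{cases}\max\{\sigma(w),0\}&\text{for }|z|<2,\\ \max\{\sigma(w),\tau(w),0\}&\text{for }1<|z|\le3,\\ \max\{\tau(w),0\}&\text{for }3\le|z|<5,\\ 0&\text{for }|z|>4\end{cases}$$
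define a plurisubharmonic function on $\Omega\cap B_9$. It is bounded near $\partial B_8$, because $\tau$ is used there only for $|w|>5$.

Let $G$ be any open set with $G\cap B_9=\Omega\cap B_9$. Put $q=C(|z|^2+|w|^2-49)$ with $C$ large. The function $u$ equal to $\max\{u_0,q\}$ on $G\cap B_8$ and to $q$ on $G\setminus B_8$ is plurisubharmonic on $G$. We have $u(0)=\frac12$, and $u=0$ on the sphere $\{|z|=6\}\times\{0\}\subset G$. By a), $G$ contains the balls $\{|z|\le6\}\times\{x_k\}$. Letting $k\to\infty$ in the maximum principle, we see that every continuous plurisubharmonic function $v$ on $G$ satisfies
$$v(0)\le\max_{|z|=6}v(z,0).$$
By Dini's argument this passes to decreasing limits. It fails for $u$, so $G$ is not an \Sd.

The diffeomorphisms
$$\Psi_t(z,w)=\big(z,\ e^{-it\theta(|z|)}(w-ith(x)-itb(|z|))\big),\qquad0\le t\le1,$$
join the identity to a map that sends $H=\{y>0\}$ onto $\Omega$. Cut off the generating vector field outside a large ball. This gives a diffeomorphism $\Phi$ of $\cn$, equal to the identity outside a compact subset of some $B_R$ with $R>9$, such that $\Phi(H)\cap B_9=\Omega\cap B_9$.

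Let $p_j=(0,2^{-j})$ and $r_j=4^{-j}/(4R)$. Define
$$\tilde\Phi(\zeta)=p_j+r_j\Phi\big((\zeta-p_j)/r_j\big)$$
on the disjoint balls $p_j+r_jB_R$, and $\tilde\Phi(\zeta)=\zeta$ elsewhere. This is a homeomorphism of $\cn$ with $\tilde\Phi(\zeta)=\zeta+O(|\zeta|^2)$. Outside $0$, both $\tilde\Phi$ and its inverse are smooth with bounded first derivatives, so $\tilde\Phi$ is bi-Lipschitz. Put $D_2=\tilde\Phi(H)$. For every neighbourhood $U$ of $0$, a rescaling of $D_2\cap U$ is a set $G$ as above.
\end{proof}

\section{Questions}

We first go through the four questions of \cite{p}, keeping their numbers.

\medskip
\textbf{1.} The first asks for a characterization of \Sd s. Lemma \ref{crit} gives one by duality, although not a geometric one. Analogous statements for functions bounded from above are in \cite{w,d-w}.

\begin{prp}
An open set $\Omega$ is an \Sd{} if and only if the following holds for every $z\in\Omega$ and every probability measure $\mu$ with compact support in $\Omega$: if $v(z)\le\int v\,d\mu$ for all continuous $v\in\PSH(\Omega)$, then the same is true for all $v\in\PSH(\Omega)$.
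\end{prp}

\begin{proof}
Necessity follows by monotone convergence. Conversely, let $u,K,\phi$ be as in Lemma \ref{crit}, and let $z\in K$. By Edwards' duality theorem (see \cite{w}), $Q_K\phi(z)$ is the infimum of $\int\phi\,d\mu$ over the probability measures $\mu$ on $K$ that satisfy the inequality for all continuous $v\in\PSH(\Omega)$. For each such $\mu$ we have $\int\phi\,d\mu\ge\int u\,d\mu\ge u(z)$.
\end{proof}

\textbf{2.} The second asks whether, on an \Sd, the plurisubharmonic envelope of a continuous function bounded from below is continuous. This fails already for smooth bounded functions on the unit ball of $\cn$, $n\ge2$. The union of the spheres $\{z_1=x_k,\ |z|=1-x_k/2\}$ is closed in the ball and disjoint from $\{\sigma(z_1)\ge0\}$. Take a smooth $f$ with $0\le f\le1$ that vanishes on these spheres and equals $1$ on $\{\sigma(z_1)\ge0\}$. Since $\sigma(z_1)\le f$, the envelope of $f$ is at least $\frac12$ at the origin. By the maximum principle, it is $0$ at the points $(x_k,0,\dots,0)$.

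\medskip
\textbf{3.} The third concerns the optimal boundary regularity, and is answered by Theorem \ref{local} and Proposition \ref{sharp}. In particular, the condition $D=\operatorname{int}\bar D$ is not sufficient.

\medskip
\textbf{4.} The fourth asks whether a smooth or Lipschitz hypersurface divides some smooth pseudoconvex neighbourhood of each of its points into two \Sd s. This is true even for a continuous graph $\{x=F(a)\}$, because Theorem \ref{local} applies to both sides. To make both sides connected, take a small ball $B'$ and $h>\sup_{B'}|F|$, and let $U\subset V$ be a smooth convex domain with $B'\times[-h,h]\subset U\subset B'\times\R$. Here the given point is taken as the origin.

\medskip
Two problems remain open. Does Theorem \ref{global} hold when the boundary is only continuous? Is every bounded domain with real-analytic boundary in $\cn$, $n\ge4$, an \Sd? Our proof covers those domains for which the Levi form degenerates on a set of real dimension at most four.

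\end{document}
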